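\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\hh}{\mathfrak{h}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\ku}{\mathcal{U}}
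\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\renewcommand{\cong}{\simeq}

\begin{document}
\title[Motives of moduli spaces via the Porteous formula]{Motives of moduli spaces on K3 and abelian surfaces via the Porteous formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof of a theorem of B\"ulles: if $M$ is a smooth projective moduli space of stable twisted sheaves or complexes on a K3 or abelian surface $S$, then its Chow motive is a direct summand of a sum of Tate twists of $\hh(S^{\dim M})$. Earlier proofs rest on Markman's formula for the diagonal, which is obtained by an excess intersection computation on a blow-up. We add one line bundle to the Ext complex instead. This removes $\Ext^2$ at the generic point of the diagonal, and the ordinary Porteous formula applies.
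\end{abstract}
\maketitle

\section*{Introduction}

The motive of a moduli space of sheaves can often be recovered from the motive of the underlying variety. For stable bundles on curves this is a result of del Ba\~no \cite{dB}. The purpose of this note is to give a simpler proof of the corresponding result for symplectic surfaces, due to B\"ulles \cite[Thm.\ 0.1]{Buelles}:

\begin{thm}\label{thm:main}
Let $S$ be a complex projective surface which is K3 or abelian, and fix $\alpha\in\Br(S)$. Let $M$ be a smooth projective moduli space of dimension $m$ whose points are
\begin{itemize}
\item Gieseker stable $\alpha$-twisted sheaves on $S$, or
\item objects of $\Db(S,\alpha)$ which are stable for a generic stability condition $\sigma$.
\end{itemize}
Then there are finitely many integers $n_i$ such that $\hh(M)$ is a direct summand of $\bigoplus_i\hh(S^m)(n_i)$.
\end{thm}

The formulation in \cite{Buelles} allows summands $\hh(S^{k_i})(n_i)$ with $1\leq k_i\leq m$; here all $k_i$ are equal to $m$. Finite dimensionality passes to sums, tensor products and direct summands \cite{Kimura}, so that one obtains, as in \cite{Buelles}:

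\begin{cor}
The motive $\hh(M)$ is finite dimensional whenever $\hh(S)$ is.\qed
\end{cor}

To prove the theorem, one has to factor the diagonal of $M$ through a power of $S$. The basic method goes back to Ellingsrud--Str{\o}mme \cite{ES} and Beauville \cite{Beauville}. Suppose that $M$ is fine and consider the complex $W$ on $M\times M$ with fibres $\R\Hom(E_x,E_y)$. In their setting $\Ext^2$ vanishes, so $W$ is a single map of vector bundles. It degenerates along the diagonal, whose class is then given by the Porteous formula. On a K3 or abelian surface, $\Ext^2$ is non-zero along the diagonal and $W$ has three terms. It is still easy to see that $c_m(-W)$ is a multiple of $[\Delta_M]$, cf.\ \cite{MZ}. The difficulty is to show that the multiple is not zero.

Markman \cite[Thm.\ 1, Lem.\ 4]{Markman} proved that it is one. He blows up the diagonal, makes an elementary transformation along the exceptional divisor and passes to a projective bundle. There he computes a degeneracy class in two ways, using Riemann--Roch without denominators and the excess Porteous formula. Marian and Zhao \cite{MZ} observed that his lemma also applies to stable complexes. The proof of B\"ulles and its extensions by Floccari--Fu--Zhang \cite{FFZ} and Fu--Laterveer--Vial \cite{FLV} all depend on this computation.

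We replace it by the following observation. A cycle class of codimension $m$ is determined by its restriction to the complement of any closed subset of codimension $m+1$. It is therefore enough to remove $\Ext^2$ at the \emph{generic point} of the diagonal. One map from a sufficiently negative line bundle $L$ achieves this. Moreover, adding $L$ raises the rank of $-W$ from $m-2$ to $m-1$, which is exactly the rank for which the diagonal has the expected codimension. Thus we are back in the situation of Ellingsrud--Str{\o}mme and Beauville. This is Lemma~\ref{lem:key}. Its only input is the dimension of the Ext groups at closed points; in particular, we need not know the scheme structure of the supports of the relative Ext sheaves.

The proof of Lemma~\ref{lem:key} is the new part of this note. The passage from a Chern class to a splitting of motives is that of \cite{Buelles}, and the use of a projective bundle for non-fine moduli spaces follows \cite[Sec.\ 3]{Markman} and \cite{MZ}. Both steps are written out below. The closest precedent that we know for shortening the Ext complex is the work of Gholampour and Thomas \cite{GT} on nested Hilbert schemes, where a contribution of $H^2(\ko_S)$ is removed globally after pulling back to an affine bundle. See also \cite{DG} for Porteous formulas for virtual cycles of three-term complexes. The results of \cite{Buelles} on cubic fourfolds are independent of Theorem~\ref{thm:main} and are not discussed here.

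\subsection*{Notations and Conventions}
Varieties are irreducible and defined over $\CC$, and points are closed points. The fibre of a map of vector bundles $a$ at a point $x$ is written $a(x)$. Sums and differences inside a Chern class are taken in the Grothendieck group. Motives are rational Chow motives, with
\[\Hom\big(\hh(X)(i),\hh(Y)(j)\big)=\CH^{\dim X+j-i}(X\times Y)_\QQ.\]
On a triple product $Y\times T\times Y$, the projections to the first two, the last two and the two outer factors are $\pi_{12}$, $\pi_{23}$ and $\pi$. Correspondences compose by $\delta\circ\gamma=\pi_*(\pi_{12}^*\gamma\cdot\pi_{23}^*\delta)$.

\section{Preliminaries}\label{sec:prelim}

We need only the simplest case of the Porteous formula, see \cite[Thm.\ 14.4]{Fulton}:

\begin{prop}[Porteous]\label{prop:Porteous}
Let $\varphi\colon A\to K$ be a map of vector bundles on a smooth variety $U$, where $\rk K=\rk A+m-1$ and $m\geq1$. Let $D\subseteq U$ be the locus where $\varphi(x)$ is not injective, with the scheme structure given by the maximal minors. If $D$ has pure codimension $m$, then $[D]=c_m(K-A)$ in $\CH^m(U)$.\qed
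\end{prop}

Next, let $S$ and $M$ be as in Theorem~\ref{thm:main}. Treating the components separately, we may assume that $M$ is connected. Write $E_x$ for the object corresponding to $x\in M$. These objects have the same Mukai vector and, in the case of complexes, the same phase. We use three standard properties. For the underlying moduli theory see \cite{HL,Yoshioka} in the case of sheaves and \cite{Lieblich,BM} in the case of complexes.

\begin{enumerate}
\item[(M1)] The groups $\Ext^i(E_x,E_y)$ vanish for $i\notin\{0,1,2\}$. For $i=0$ and $i=2$ they are one-dimensional if $x=y$, and zero otherwise.
\item[(M2)] The group $\Ext^1(E_x,E_x)$ has dimension $m$.
\item[(M3)] There are a smooth projective variety $P$, a smooth morphism $p\colon P\to M$ with fibres $\PP^r$, and an object $E\in\Db(P\times S,1\boxtimes\alpha)$ whose derived restriction to $\{u\}\times S$ is $E_{p(u)}$ for every $u\in P$.
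\end{enumerate}

For $i\leq0$, property (M1) follows from stability, and Serre duality gives the cases $i\geq2$. Property (M2) holds because $\Ext^1(E_x,E_x)$ is the tangent space of the smooth variety $M$ at $x$. If $M$ is fine, one takes $P=M$ in (M3). In general, the stack of stable objects is a $\Gm$-gerbe over $M$. Hence there is a universal object $\ku$ on $M\times S$ which is twisted by $\beta\boxtimes\alpha$ for some $\beta\in H^2_{\text{\'et}}(M,\Gm)$, cf.\ \cite[Sec.\ 3.3]{Caldararu}. On a smooth projective variety, every class in $H^2_{\text{\'et}}(-,\Gm)$ admits a twisted vector bundle of positive rank, by theorems of Grothendieck and Gabber \cite[Sec.\ 3.5, 4.2]{CTS}. Let $P$ be the variety of lines in the fibres of such a $\beta$-twisted bundle. The tautological line bundle $\ko_P(-1)$ is $p^*\beta$-twisted, so $E=(p\times\id)^*\ku\otimes\ko_P(1)$ is as required.

Finally, for a smooth projective variety $Y$ and $k\geq0$, consider as in \cite{Buelles} the graded subspace
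\[I_k(Y)=\big\langle\,\delta\circ\gamma\mid\gamma\in\CH^*(Y\times S^k)_\QQ,\ \delta\in\CH^*(S^k\times Y)_\QQ\,\big\rangle\subseteq\CH^*(Y\times Y)_\QQ.\]
In particular, $I_0(Y)$ is spanned by the exterior products.

\begin{lem}\label{lem:I}
One has $I_k(Y)\cdot I_l(Y)\subseteq I_{k+l}(Y)$ and $I_k(Y)\subseteq I_{k+1}(Y)$. If $f\colon Y\to Y'$ is a morphism of smooth projective varieties, then $(f\times f)_*I_k(Y)\subseteq I_k(Y')$.
\end{lem}

\begin{proof}
The fibre product of $Y\times S^k\times Y$ and $Y\times S^l\times Y$ over $Y\times Y$ is $Y\times S^{k+l}\times Y$. Flat base change and the projection formula therefore give
\[(\delta\circ\gamma)\cdot(\delta'\circ\gamma')=(\delta\cdot\delta')\circ(\gamma\cdot\gamma'),\]
where the products on the right are formed after pulling back to $S^{k+l}\times Y$ and $Y\times S^{k+l}$. This proves the first inclusion. The second follows, as $[Y\times Y]=[S\times Y]\circ[Y\times\pt]\in I_1(Y)$. The same two rules give $(f\times f)_*(\delta\circ\gamma)=\big((\id\times f)_*\delta\big)\circ\big((f\times\id)_*\gamma\big)$, which proves the third.
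\end{proof}

\section{Motives of moduli spaces of stable objects}\label{sec:proof}

\subsection{Three-term complexes}
The following lemma takes the place of Markman's computation.

\begin{lem}\label{lem:key}
Let $X$ be a smooth projective variety with an ample line bundle $\ko_X(1)$, and let $Z\subseteq X$ be an irreducible closed subvariety of codimension $m\geq1$. Let
\[A_0\xrightarrow{\ a\ }A_1\xrightarrow{\ b\ }A_2\]
be a complex of vector bundles with $\rk A_1-\rk A_0-\rk A_2=m-2$. Assume that $\ker a(x)$ and $\coker b(x)$ are one-dimensional for $x\in Z$ and zero for $x\notin Z$. Then, for $L=\ko_X(-t)$ with $t\gg0$, there is an integer $\mu>0$ such that
\[c_m(L+A_1-A_0-A_2)=\mu\,[Z]\in\CH^m(X).\]
\end{lem}

\begin{proof}
Fix a point $z\in Z$. Since $A_2(t)$ is globally generated, there is a map $s\colon L\to A_2$ whose image at $z$ spans $\coker b(z)$. Let $U\subseteq X$ be the open set on which
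\[(b,s)\colon A_1\oplus L\longrightarrow A_2\]
is surjective. It contains $X\setminus Z$ and $z$. Its complement is thus a proper closed subset of $Z$ and has codimension greater than $m$ in $X$. So the restriction $\CH^m(X)\to\CH^m(U)$ is an isomorphism, and it suffices to prove the formula on $U$.

On $U$, the kernel $K$ of $(b,s)$ is a subbundle of $A_1\oplus L$, of class $L+A_1-A_2$ and of rank $\rk A_0+m-1$. As $b\circ a=0$, we obtain a map
\[\varphi=(a,0)\colon A_0\longrightarrow K,\]
and $\ker\varphi(x)=\ker a(x)$ for all $x\in U$. The degeneracy scheme $D$ of $\varphi$ therefore has support $Z\cap U$, which is non-empty and irreducible of codimension $m$. Proposition~\ref{prop:Porteous} gives $c_m(K-A_0)=[D]=\mu\,[Z\cap U]$, where $\mu>0$ is the length of $D$ at its generic point.
\end{proof}

\subsection{The diagonal of the moduli space}
We now apply the lemma to the Ext complex. For a fine moduli space of untwisted objects, the reader may take $P=M$, $Z=\Delta_M$ and $G=\ko_S$ below.

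\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m=0$, then $M$ is a point and there is nothing to prove. Assume that $m>0$, and choose $p\colon P\to M$ and $E$ as in (M3). The subvariety $Z=P\times_MP$ of $P\times P$ is a $\PP^r\times\PP^r$-bundle over $\Delta_M$, so it is irreducible of codimension $m$. Using the projections from $P\times S\times P$, and identifying $S\times P$ with $P\times S$, put
\[W=\R\pi_*\R\sHom(\pi_{12}^*E,\pi_{23}^*E)\in\Db(P\times P).\]
This complex is untwisted, because the two twists by $\alpha$ cancel. By base change, its derived fibre at $(u,u')$ is $\R\Hom(E_{p(u)},E_{p(u')})$.

Represent $W$ by a bounded complex of vector bundles. If the last term has degree greater than two, then the last differential is surjective on all fibres by (M1), and we can replace the last two terms by its kernel. Terms of negative degree are removed dually. Thus $W$ is represented by a complex of vector bundles $A_0\to A_1\to A_2$ in degrees $0,1,2$. By (M1) and (M2),
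\[\rk A_1-\rk A_0-\rk A_2=-\chi(E_x,E_x)=m-2,\]
and the remaining hypothesis of Lemma~\ref{lem:key} is (M1). Let $H$ be an ample line bundle on $P$. The lemma, applied with $\ko_{P\times P}(1)=H\boxtimes H$, yields $L=H^{-t}\boxtimes H^{-t}$ and $\mu>0$ with
\begin{equation}\label{eq:Z}
\mu\,[Z]=c_m(L-W)\in\CH^m(P\times P).
\end{equation}

Next we show that $\ch(L-W)\in I_1(P)$. The class $\ch(L)$ is an exterior product and lies in $I_0(P)\subseteq I_1(P)$. To compute $\ch(W)$, choose an $\alpha$-twisted vector bundle $G$ of positive rank on $S$. We omit pullbacks from $S$ from the notation. The complex $F=E\otimes G^\vee$ on $P\times S$ is untwisted, and
\[\pi_{12}^*F^\vee\otimes\pi_{23}^*F\cong\R\sHom(\pi_{12}^*E,\pi_{23}^*E)\otimes\sEnd(G),\]
where duals and tensor products are derived. Since $\sEnd(G)$ has positive rank, its Chern character is invertible in $\CH^*(S)_\QQ$. The Grothendieck--Riemann--Roch theorem for $\pi$ now reads
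\[\ch(W)=\pi_*\Big(\pi_{12}^*\ch(F^\vee)\cdot\pi_{23}^*\big(\ch(F)\cdot\td(S)\cdot\ch(\sEnd(G))^{-1}\big)\Big),\]
and the right hand side lies in $I_1(P)$ by definition.

As $I_1(P)$ is graded, it contains every $\ch_j(L-W)$. By Newton's identities, $c_m$ is a rational linear combination of products $\ch_{j_1}\cdots\ch_{j_k}$ with all $j_i\geq1$ and $j_1+\dots+j_k=m$. Such a product has at most $m$ factors, so \eqref{eq:Z} and Lemma~\ref{lem:I} give $[Z]\in I_m(P)$.

To return to $M$, let $h=c_1(H)$ and let $d>0$ be the degree of $h^r$ on a fibre of $p$. The class $h^r\times h^r\in I_0(P)$ has degree $d^2$ on the fibres of $Z\to\Delta_M$. Using Lemma~\ref{lem:I} once more, we find
\[d^2\,[\Delta_M]=(p\times p)_*\big((h^r\times h^r)\cdot[Z]\big)\in I_m(M).\]
Taking homogeneous components, we can therefore write $[\Delta_M]=\sum_i\delta_i\circ\gamma_i$ as a finite sum, with $\gamma_i\in\CH^{m+n_i}(M\times S^m)_\QQ$ and $\delta_i\in\CH^{2m-n_i}(S^m\times M)_\QQ$ for suitable integers $n_i$. In other words, the composite
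\[\hh(M)\xrightarrow{\ (\gamma_i)\ }\bigoplus_i\hh(S^m)(n_i)\xrightarrow{\ (\delta_i)\ }\hh(M)\]
is the identity. Since the category of Chow motives is pseudo-abelian, the theorem follows.
\end{proof}

\begin{remark}
Markman's exact formula was not needed, but it follows from the same argument. In Lemma~\ref{lem:key}, assume $m\geq2$ and write $A=A_1-A_0-A_2$. Outside $Z$, this is the class of the vector bundle $\ker b/\im a$ of rank $m-2$. As $Z$ has codimension $m$, we get $c_{m-1}(A)=0$ on $X$, and hence
\[c_m(A)=c_m(A)+c_1(L)\,c_{m-1}(A)=c_m(L+A)=\mu\,[Z].\]
Applied to the dual complex, this shows that $(-1)^mc_m(A)$ is a positive multiple of $[Z]$ as well, so $m$ is necessarily even. Now suppose, as in \cite[Lem.\ 4]{Markman}, that $\coker(a^\vee)$ is a line bundle on the reduced subvariety $Z$. The scheme $D$ is defined by the zeroth Fitting ideal of $\coker(\varphi^\vee)=\coker(a^\vee)|_U$. It is then reduced, so $\mu=1$ and $c_m(A)=[Z]$ with integral coefficients.
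\end{remark}

\begin{remark}
For hyperk\"ahler moduli spaces, Fu, Laterveer and Vial \cite[Thm.\ 1.1]{FLV} lowered the exponent from $m$ to $m/2$, using an observation of Laterveer on divisors. Their argument applies equally to \eqref{eq:Z}. Indeed, if $H^1(M,\ko_M)=0$, then $H^1(P,\ko_P)=0$, and all divisor classes on $P\times P$ lie in $I_0(P)$. Each of the products $\ch_{j_1}\cdots\ch_{j_k}$ above has at most $m/2$ factors with $j_i\geq2$. Hence $[\Delta_M]\in I_{m/2}(M)$.
\end{remark}

\end{document}
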